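\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\gp}{\varphi}
\newcommand{\gep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{The It\^o formula for the stochastic heat equation\\ under the optimal Sobolev condition}
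\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the stochastic heat equation on the circle with additive space-time white noise. We show that the differential and integral It\^o formulae for $\gp(u)$, proved by Bellingeri for $\gp\in C^4_b$, hold for every $\gp\in H^1_{\loc}$, with the same double Skorohod integral and no growth condition. They contain a Tanaka formula for all convex functions. The class is optimal: for a locally bounded function $\gp$, the spatial mean of $\gp(u)$ has finite quadratic variation if and only if $\gp\in H^1_{\loc}$. We also prove an It\^o formula for $H^1_{\loc}$ functions of solutions with multiplicative noise.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$, let $\T=\R/\mathbb Z$ and $D=(0,T)\times\T$, and let $\xi$ be a space-time white noise with martingale measure $W$. Our main object is the continuous solution of
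\begin{equation}\label{SHE}
\partial_tu=\partial_{xx}u+\xi,\qquad u(0,\cdot)=0 .
\end{equation}
If $P$ denotes the periodic heat kernel, this solution is the Walsh integral \cite{Walsh}
\[
u_t(x)=u(t,x)=\int_0^t\int_\T P_{t-s}(x-y)\,dW_{s,y}.
\]
The chain rule applied to $\gp(u)$ produces the product $\gp''(u)(\partial_xu)^2$. Since $\partial_xu$ is only a distribution, any It\^o formula for $u$ has to give this product a meaning.

Zambotti \cite{Z06} obtained an It\^o--Tanaka formula, tested in space, in which the product is defined as a limit of renormalised approximations. Its static counterpart, for differences of convex functions, is a generalised functional on the Wiener space \cite{Z05}; see also \cite{EZ}. Lanconelli \cite{Lan} proved a formula for $\gp\in C^2_b$ using Wick products of Hida distributions. Gradinaru, Nourdin and Tindel \cite{GNT} gave It\^o and Tanaka formulae of another kind, with a divergence integral with respect to $u$ itself. Sun, Yan and Yu \cite{SYY} treated non-smooth functions of the one-parameter sections of $u$. As \eqref{SHE} is reversible, Fukushima's decomposition \cite{FOT} also splits spatial averages of $\gp(u)$ into a martingale and an abstract term of zero energy, for quasi-every initial condition.

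Bellingeri \cite[Theorem 1.1]{Bel} identified the product explicitly, by means of a double Skorohod integral with respect to $W$, and obtained a formula for the point values $\gp(u_t(x))$ as well. His theorem assumes $\gp\in C^4_b$. In the remark following it he asks about convex functions, and suggests that $C^4_b$ is optimal because the integrand should have two Malliavin derivatives. We show that one locally square integrable derivative of $\gp$ suffices, and that it is necessary. This is the class found by F\"ollmer, Protter and Shiryaev \cite{FPS} for Brownian motion.

To state all versions of the formula at once, we write $z=(s,y)$ and call $\psi$ \emph{admissible} if it is of one of the three types below. To each type we attach a functional $\Delta_\psi$ on continuous functions $U\colon\bar D\to\R$, which equals $\int_D\psi\,(\partial_s-\partial_{yy})U\,dz$ when $U$ is smooth. Here $t\in(0,T]$, $x\in\T$ and $l\in C^\infty(\T)$.
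\begin{itemize}
\item \emph{Differential type:} $\psi\in C_c^\infty(D)$ and $\Delta_\psi(U)=\langle(\partial_t-\partial_{xx})U,\psi\rangle$.
\item \emph{Integral type:} $\psi(z)=P_{t-s}(x-y)\mathbf 1_{s<t}$ and $\Delta_\psi(U)=U_t(x)-P_t*U_0(x)$.
\item \emph{Weak type:} $\psi(z)=l(y)\mathbf 1_{s<t}$ and $\Delta_\psi(U)=\langle U_t-U_0,l\rangle-\int_0^t\langle U_s,l''\rangle\,ds$.
\end{itemize}

For a deterministic weight $g$ on $D$, let $L_g$ be the local time of $u$ with weight $g$, so that $\int_Dg\,f(u)\,dz=\int_\R f L_g\,da$ for bounded Borel $f$. For all the weights that we use, $L_g$ is a.s.\ a compactly supported element of $H^1(\R)$ (Lemma \ref{lem:loc}). Following Bouleau and Yor \cite{BY}, for $\gp\in H^1_{\loc}(\R)$ we set
\begin{equation}\label{BY}
\int_Dg(z)\gp''(u(z))\,dz:=-\int_\R\gp'(a)L_g'(a)\,da .
\end{equation}
For $\gp\in C^2$ this is the usual integral. With
\[
C(s)=\norm{P_s}^2_{L^2(\T)},\qquad p_z(r,x)=\partial_yP_{s-r}(y-x)\mathbf 1_{r<s},
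\]
the Skorohod integrand of \cite{Bel} is
\begin{equation}\label{kernel}
F_{\psi,\gp}(z_1,z_2)=\int_D\psi(z)\,p_z(z_1)\,p_z(z_2)\,\gp''(u(z))\,dz,\qquad z_1,z_2\in D .
\end{equation}
We denote the double Skorohod integral by $\delta^2$.

\begin{theorem}[Integral and differential It\^o formula]\label{main}
Let $\gp\in H^1_{\loc}(\R)$ and let $\psi$ be admissible. Then a.s.\ $F_{\psi,\gp}\in L^2(D^2)$ and
\begin{equation}\label{ito}
\Delta_\psi(\gp(u))=\int_D\psi\,\gp'(u)\,dW+\frac12\int_D\psi(z)C(s)\gp''(u(z))\,dz-\delta^2(F_{\psi,\gp}).
\end{equation}
The last term has the following meaning.
\begin{enumerate}
\item[(a)] If $\E[\gp'(u_T(0))^2]<\infty$, then $F_{\psi,\gp}\in\Dom\delta^2$. The second moments of $\norm{F_{\psi,\gp}}_{L^2(D^2)}$ and of each term in \eqref{ito} are at most $K_{\psi,T}\,\E[\gp'(u_T(0))^2]$.
\item[(b)] In general, let $\tilde\gp$ be any function as in (a) that equals $\gp$ on $[-N,N]$. On the event $\{\sup|u|\le N\}$ we have $F_{\psi,\gp}=F_{\psi,\tilde\gp}$, and we set $\delta^2(F_{\psi,\gp})=\delta^2(F_{\psi,\tilde\gp})$ there. This definition does not depend on $N$ or $\tilde\gp$.
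\end{enumerate}
\end{theorem}

Convex functions belong to $H^1_{\loc}$, so the theorem answers the question in \cite{Bel}. The formula then takes the following form.

\begin{corollary}[Tanaka formula]\label{tanaka}
Let $\psi$ be admissible. For every $a\in\R$, the kernel $(z_1,z_2)\mapsto L_{\psi\,p_\cdot(z_1)p_\cdot(z_2)}(a)$ belongs to $\Dom\delta^2$. Its Skorohod integral $\Lambda_\psi(a)$ has a version that is continuous and compactly supported in $a$. If $\gp$ is a difference of convex functions, then a.s.
\[
\Delta_\psi(\gp(u))=\int_D\psi\,\gp'(u)\,dW+\int_\R\Big(\frac12L_{\psi C}(a)-\Lambda_\psi(a)\Big)\gp''(da).
\]
\end{corollary}

The next result shows that no other interpretation of the second order term can enlarge the class. For a process $X$ and $h\in(0,T)$, put
\[
[X]_h=\frac1h\int_0^{T-h}(X_{t+h}-X_t)^2\,dt .
\]
We say that $X$ has \emph{zero quadratic variation} if $[X]_h\to0$ in probability as $h\to0$. If $X$ is a continuous local martingale, then $[X]_h\to\langle X\rangle_T$ in probability \cite{RV}.

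\begin{theorem}[Optimality]\label{converse}
Let $\gp$ be a locally bounded Borel function and $X_t=\int_\T\gp(u_t(x))\,dx$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\gp$ agrees a.e.\ with a function in $H^1_{\loc}(\R)$.
\item[(ii)] Up to a $dt\otimes\bP$-null set, $X$ is the sum of a continuous local martingale and a process of zero quadratic variation.
\item[(iii)] $[X]_{h_n}$ is bounded in probability along some sequence $h_n\to0$.
\end{enumerate}
\end{theorem}

A second question in \cite{Bel} concerns non-linear equations. Let $I$ be an open interval, let $\sigma\colon I\to(0,\infty)$ be locally Lipschitz, and let $b\colon I\to\R$ be Borel and locally bounded. Consider
\begin{equation}\label{mSHE}
\partial_tu=\partial_{xx}u+b(u)+\sigma(u)\xi
\end{equation}
in the It\^o sense, with a deterministic initial condition $u_0\in C^{1/2}(\T;I)$. Write $u_s^\gep=P_\gep*u_s$. Let $\gp_\gep$ be the convolution of $\gp$ with $\gep^{-1/4}\vartheta(\gep^{-1/4}\,\cdot)$, where $\vartheta\in C_c^\infty(\R)$ is a probability density. On any compact subset of $I$ it is defined for small $\gep$.

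\begin{theorem}[Multiplicative noise]\label{mult}
Let $u$ be a continuous adapted $I$-valued solution of \eqref{mSHE} on $[0,T]$. Let $\gp\in H^1_{\loc}(I)$ and $l\in C^\infty(\T)$. Then
\[
A_t^\gep=\int_0^t\Big\langle\gp_\gep''(u_s^\gep)\Big[(\partial_xu_s^\gep)^2-\frac12(P_\gep)^2*\sigma^2(u_s)\Big],l\Big\rangle\,ds
\]
converges in probability as $\gep\to0$, uniformly on $[0,T]$. The limit $A$ has zero quadratic variation, and a.s., for all $t\le T$,
\begin{equation}\label{mito}
\begin{split}
\langle\gp(u_t),l\rangle={}&\langle\gp(u_0),l\rangle+\int_0^t\big(\langle\gp(u_s),l''\rangle+\langle(\gp'b)(u_s),l\rangle\big)\,ds\\
&+\int_0^t\int_\T l(y)\,(\gp'\sigma)(u_s(y))\,dW_{s,y}-A_t .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Taking $I=(0,\infty)$, $b=0$, $\sigma(a)=a$ and the function $\gp\circ\log$, we obtain a formula for every $H^1_{\loc}$ function of the Hopf--Cole solution of the KPZ equation. For \eqref{SHE}, Theorem \ref{main} with $\psi$ of weak type identifies $A_t$ as $\delta^2(F_{\psi,\gp})-\frac12\int_D\psi C\gp''(u)\,dz$. We prove this identification and the converse only for the additive equation.
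\end{remark}

The paper is organised as follows. Section \ref{sec:prel} constructs the local times. Section \ref{sec:kernel} contains the main estimate: the norm of $F_{\psi,\gp}$, which involves $\gp''$, is controlled by that of the It\^o integrand $\psi\gp'(u)$. In Section \ref{sec:ito} we deduce Theorem \ref{main} and Corollary \ref{tanaka} from the closedness of $\delta^2$, without differentiating the integrand. Theorem \ref{mult} is proved in Section \ref{sec:mult} by a different method, and Theorem \ref{converse} in Section \ref{sec:conv}.

\section{Local times and Malliavin calculus}\label{sec:prel}

Except in Section \ref{sec:mult}, $u$ is the solution of \eqref{SHE}, the underlying $\sigma$-field is generated by $W$, and $(\cF_t)$ is the filtration of $W$. We write $\lesssim$ for an inequality up to a constant, which may depend on $T$ and on the test functions. The letter $c$ denotes a positive constant, and $\gamma_w$ is the centred Gaussian density of variance $w$.

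The function $C(s)=\sum_{k\in\mathbb Z}e^{-8\pi^2k^2s}$ is decreasing and at least $1$. The variance of $u(s,y)$ is $v(s)=\int_0^sC(r)\,dr$. For $0<s\le T$ and $j\le2$ we have
\begin{equation}\label{heat}
C(s)\asymp s^{-1/2},\qquad v(s)\asymp s^{1/2},\qquad|\partial_y^jP_s(y)|\lesssim s^{-(1+j)/2}e^{-c|y|^2/s},
\end{equation}
where $|y|$ is the distance to $0$ in $\T$.

Let $z=(s,y)$ and $z'=(s',y')$ with $s'<s$, and let $\rho(z,z')$ be the correlation of $u(z)$ and $u(z')$. The variable $u(z)-\E[u(z)|\cF_{s'}]$ has variance $v(s-s')$ and is independent of $\cF_{s'}$. Therefore
\begin{equation}\label{corr}
\E(u(z)-u(z'))^2\ge v(s-s'),\qquad
|\rho(z,z')|\le\Big(1-\frac{v(s-s')}{v(s)}\Big)^{1/2}\le e^{-c\sqrt{1-s'/s}} .
\end{equation}

The next lemma is an instance of Berman's Fourier method; see \cite{GH}.

\begin{lemma}\label{lem:loc}
Let $g$ be a Borel function on $D$ such that $\int_\T|g(s,y)|\,dy\lesssim|s-s_0|^{-1/2}$ for some $s_0$. Then $L_g$ exists, vanishes outside the compact interval $u(\bar D)$, and satisfies $\E\norm{L_g}_{H^1}^2<\infty$.
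\end{lemma}

\begin{proof}
The image of $g\,dz$ under $u$ has Fourier transform $\int_Dge^{iku}dz$. By \eqref{corr},
\[
\E\Big|\int_Dge^{iku}dz\Big|^2\lesssim\int_0^T\!\!\int_0^T|s-s_0|^{-1/2}|s'-s_0|^{-1/2}e^{-ck^2|s-s'|^{1/2}}\,ds\,ds'.
\]
Integration against $(1+k^2)\,dk$ replaces the exponential by $O(|s-s'|^{-3/4})$. The resulting integral is finite, since each of the three exponents is less than $1$ and their sum is less than $2$.
\end{proof}

We always use the continuous version of $L_g$. If $\psi$ is admissible, the lemma applies to $g=\psi C$ and to $g=\psi^2$.

It also applies to $g(z)=\psi(z)p_z(z_1)p_z(z_2)$ when the times of $z_1,z_2$ satisfy $s_1<s_2$. Indeed, $g$ vanishes for $s\le s_2$. For $s>s_2$, the factor $p_z(z_1)$ is bounded and $\int|p_z(z_2)|\,dy\lesssim(s-s_2)^{-1/2}$. This settles the case of bounded $\psi$. For the integral type we may assume $s_2<t$. Then $\psi$ is bounded for $s\le(s_2+t)/2$, while for larger $s$ the factor $p_z(z_2)$ is bounded and $\int\psi\,dy\le1$.

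Thus \eqref{kernel} is defined a.s.\ whenever $s_1\ne s_2$. For each weight, \eqref{BY} is a.s.\ continuous under convergence of $\gp'$ in $L^2_{\loc}$. Mollifying $\gp$ shows that $F_{\psi,\gp}$ has a jointly measurable version, which we use from now on.

The operator $\delta^2$ is the adjoint of the second Malliavin derivative $\nabla^2$, defined on $\mathbb D^{2,2}$; see \cite{Nua}. In particular, it is closed as an operator from $L^2(\Omega\times D^2)$ to $L^2(\Omega)$. The exponentials
\[
\cE_\eta=\exp\Big(\int_D\eta\,dW-\frac12\norm\eta^2_{L^2(D)}\Big),\qquad\eta\in C_c^\infty(D),
\]
span a dense subspace of $\mathbb D^{2,2}$, and $\nabla^2\cE_\eta=\cE_\eta\,\eta\otimes\eta$. Hence, if $F\in L^2(\Omega\times D^2)$ and $Y\in L^2(\Omega)$ satisfy
\begin{equation}\label{crit}
\E[\cE_\eta Y]=\E[\cE_\eta\langle F,\eta\otimes\eta\rangle]\qquad\text{for all }\eta\in C_c^\infty(D),
\end{equation}
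then $F\in\Dom\delta^2$ and $\delta^2(F)=Y$.

\section{The second order terms}\label{sec:kernel}

Let $\cG$ be the Hilbert space of functions $\gp\in H^1_{\loc}(\R)$ with
\[
\norm\gp_\cG^2=\gp(0)^2+\int_\R\gp'(a)^2\gamma_{v(T)}(a)\,da<\infty .
\]
These are the functions in Theorem \ref{main}(a). The subspace $\cG_0=\{\gp:\gp'\in C_c^\infty\}$ is dense in $\cG$.

On the $n$-th Wiener chaos, passing from $\gp'$ to $\gp''$ multiplies the variance by a factor of order $n$. The following proof recovers this factor from the decorrelation of that chaos in time.

\begin{proposition}\label{key}
For $\gp\in\cG_0$ and admissible $\psi$, with constants depending only on $T$,
\begin{align}
\E\norm{F_{\psi,\gp}}_{L^2(D^2)}^2&\lesssim\E\int_D\psi^2\gp'(u)^2\,dz,\label{key1}\\
\E\Big(\int_D\psi C\gp''(u)\,dz\Big)^2&\lesssim\E\int_Ds^{-5/8}\psi^2\gp'(u)^2\,dz .\label{key2}
\end{align}
\end{proposition}

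\begin{proof}
Let $\mathsf h_n$ be the orthonormal Hermite polynomials, and put
\[
f_n(z)=\psi(z)\,\E\Big[\gp'(u(z))\,\mathsf h_n\big(u(z)/\sqrt{v(s)}\big)\Big],\qquad a_n(s)=\norm{f_n(s,\cdot)}_{L^2(\T)} .
\]
By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{n\ge0}a_n(s)^2=\E\int_\T\psi(s,y)^2\gp'(u_s(y))^2\,dy .
\end{equation}
Since $\mathsf h_n'=\sqrt n\,\mathsf h_{n-1}$, Mehler's formula gives
\begin{equation}\label{mehler}
\psi(z)\psi(z')\,\E[\gp''(u(z))\gp''(u(z'))]=\sum_{n\ge1}\frac{n\,\rho(z,z')^{n-1}}{\sqrt{v(s)v(s')}}\,f_n(z)f_n(z').
\end{equation}
For $s'=\theta s$ with $\theta\in(0,1)$, \eqref{corr} gives $n|\rho|^{n-1}\lesssim\kappa_n(\theta):=ne^{-cn\sqrt{1-\theta}}$. Moreover
\begin{equation}\label{schur}
\sup_{n\ge1}\int_0^1\kappa_n(\theta)\,\theta^{-15/16}(1-\theta)^{-1/2}\,d\theta<\infty .
\end{equation}
Indeed, $\kappa_n$ is uniformly bounded on $(0,1/2)$, and on $(1/2,1)$ we can take $n\sqrt{1-\theta}$ as the new variable.

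Let $F^\gep$ be the kernel \eqref{kernel} with $p_z$ replaced by $p_z^\gep(r,x)=p_z(r,x)\mathbf 1_{r<s-\gep}$. The functions $p_z^\gep$ are bounded in $L^2(D)$, uniformly in $z$. Put $Q_\gep(z,z')=\langle p_z^\gep,p_{z'}^\gep\rangle$. For $s'<s$, the semigroup property and the heat equation give
\[
Q_\gep(z,z')=\tfrac12\big(P_{s-s'+2\gep}-P_{s+s'}\big)(y-y')\,\mathbf 1_{s'>\gep}.
\]
The Fourier coefficients of this function of $y-y'$ lie between $0$ and those of $P_{s-s'}$. Hence $\int_\T Q_\gep^2\,dy\le C(s-s')\lesssim(s-s')^{-1/2}$.

Now $\E\norm{F^\gep}^2$ is the integral of \eqref{mehler} against $Q_\gep^2\,dz\,dz'$. We restrict to $s'<s$ by symmetry, use Young's inequality in space, and substitute $s'=\theta s$. The powers of $s$ cancel, and we obtain
\[
\E\norm{F^\gep}_{L^2(D^2)}^2\lesssim\sum_{n\ge1}\int_0^1\kappa_n(\theta)\,\theta^{-1/4}(1-\theta)^{-1/2}\int_0^Ta_n(s)a_n(\theta s)\,ds\,d\theta .
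\]
The inner integral is at most $\theta^{-1/2}\int_0^Ta_n^2$. So \eqref{schur} and \eqref{parseval} give \eqref{key1} for $F^\gep$, uniformly in $\gep$. For $s_1\ne s_2$, dominated convergence gives $F^\gep(z_1,z_2)\to F_{\psi,\gp}(z_1,z_2)$. Fatou's lemma proves \eqref{key1}.

The left-hand side of \eqref{key2} is the integral of \eqref{mehler} against $C(s)C(s')\,dz\,dz'$. Up to a constant, it is therefore at most
\[
\sum_{n\ge1}\int_0^1\kappa_n(\theta)\,\theta^{-3/4}\int_0^Ts^{-1/2}a_n(s)a_n(\theta s)\,ds\,d\theta .
\]
Since $s^{-1/2}\lesssim s^{-5/8}$, the Cauchy--Schwarz inequality bounds the inner integral by a constant times $\theta^{-3/16}\int_0^Ts^{-5/8}a_n(s)^2ds$. We conclude again by \eqref{schur} and \eqref{parseval}.
\end{proof}

\begin{corollary}\label{bounded}
For admissible $\psi$, the map $\gp\mapsto F_{\psi,\gp}$ is bounded from $\cG$ to $L^2(\Omega\times D^2)$. The three maps sending $\gp$ to
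\[
\int_D\psi C\gp''(u)\,dz,\qquad\int_D\psi\gp'(u)\,dW,\qquad\Delta_\psi(\gp(u))
\]
are bounded from $\cG$ to $L^2(\Omega)$.
\end{corollary}

\begin{proof}
We have $\gamma_{v(s)}\lesssim s^{-1/4}\gamma_{v(T)}$, so
\begin{equation}\label{onepoint}
\E\,\gp'(u(z))^2\lesssim s^{-1/4}\norm\gp_\cG^2 .
\end{equation}
Also $\int_Ds^{-7/8}\psi^2dz<\infty$ for all three types of $\psi$. The Walsh integral is thus bounded by the It\^o isometry. By Proposition \ref{key}, the two maps involving $\gp''$ are bounded on $\cG_0$. Convergence in $\cG$ implies convergence of the derivatives in $L^2_{\loc}$, so the continuous extensions of these maps to $\cG$ are given by \eqref{BY}.

For the last map it suffices to show that $\sup_z\E\gp(u(z))^2\lesssim\norm\gp_\cG^2$. The Gaussian Poincar\'e inequality bounds the variance by $v(s)\E\gp'(u(z))^2$, and \eqref{onepoint} applies. For the mean,
\[
|\E\gp(u(z))-\gp(0)|\le\int_\R|\gp'(a)|\,\bP(|u(z)|\ge|a|)\,da\lesssim\int_\R|\gp'|\gamma_{v(T)}\,da\le\norm\gp_\cG .\qedhere
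\]
\end{proof}

\section{It\^o formula}\label{sec:ito}

\subsection{The differential and integral formulae}

For smooth functions and $\psi$ of the first two types, the next lemma is contained in \cite{Bel}. We give a short proof for all three types, by the method of Lanconelli \cite{Lan}.

\begin{lemma}\label{smooth}
If $\gp\in\cG_0$ and $\psi$ is admissible, then $F_{\psi,\gp}\in\Dom\delta^2$ and \eqref{ito} holds.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(D)$. Let $m$ solve $(\partial_s-\partial_{yy})m=\eta$ with $m(0,\cdot)=0$, so that $\partial_ym(z)=\int_Dp_z\eta$. By the Cameron--Martin theorem,
\[
U^j(z):=\E[\cE_\eta\,\gp^{(j)}(u(z))]=(\gamma_{v(s)}*\gp^{(j)})(m(z)).
\]
The function $U^0$ is continuous on $\bar D$ and smooth for $s>0$. Since $\partial_w\gamma_w=\frac12\gamma_w''$,
\[
(\partial_s-\partial_{yy})U^0=\eta\,U^1+\tfrac12C(s)\,U^2-(\partial_ym)^2\,U^2 .
\]
The right-hand side is $O(s^{-1/2})$, so its integral against $\psi$ equals $\Delta_\psi(U^0)=\E[\cE_\eta\Delta_\psi(\gp(u))]$.

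By duality, $\int\psi\eta U^1=\E[\cE_\eta\int\psi\gp'(u)dW]$. By Fubini's theorem, which applies because $\sup_z\norm{p_z}_{L^1(D)}<\infty$,
\[
\int_D\psi\,(\partial_ym)^2U^2\,dz=\E[\cE_\eta\langle F_{\psi,\gp},\eta\otimes\eta\rangle].
\]
Thus \eqref{crit} holds with $F=F_{\psi,\gp}$ and $Y$ equal to
\begin{equation}\label{Y}
Y_\gp:=\int_D\psi\gp'(u)\,dW+\frac12\int_D\psi C\gp''(u)\,dz-\Delta_\psi(\gp(u)).
\end{equation}
Both are square integrable by Corollary \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gp\in\cG$, and choose $\gp_n\in\cG_0$ converging to $\gp$ in $\cG$. By Corollary \ref{bounded} and Lemma \ref{smooth},
\[
F_{\psi,\gp_n}\to F_{\psi,\gp}\ \text{ in }L^2(\Omega\times D^2),\qquad\delta^2(F_{\psi,\gp_n})=Y_{\gp_n}\to Y_\gp\ \text{ in }L^2(\Omega).
\]
As $\delta^2$ is closed, $F_{\psi,\gp}\in\Dom\delta^2$ and $\delta^2(F_{\psi,\gp})=Y_\gp$, which is \eqref{ito}. No term changes when a constant is added to $\gp$, so Corollary \ref{bounded} also gives the bounds in (a).

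Now let $\gp\in H^1_{\loc}$. Since $\int_D\psi^2\gp'(u)^2dz=\int\gp'^2L_{\psi^2}\,da<\infty$ a.s., all terms in \eqref{Y} are defined. Let $\tilde\gp\in\cG$ equal $\gp$ on $[-N,N]$; for instance, take it constant on each of the two remaining half-lines.

On $\{\sup|u|\le N\}$ all local times vanish outside $[-N,N]$, so \eqref{BY} takes the same value for $\gp$ and $\tilde\gp$. The Walsh integrals also agree on this event, because the bracket of their difference vanishes there. Hence $F_{\psi,\gp}=F_{\psi,\tilde\gp}$ and $Y_\gp=Y_{\tilde\gp}=\delta^2(F_{\psi,\tilde\gp})$ on this event. This proves (b). Letting $N\to\infty$ gives the remaining assertions.
\end{proof}

\subsection{Convex functions}

\begin{proof}[Proof of Corollary \ref{tanaka}]
Let $\gp^a=\frac12|\cdot-a|\in\cG$. For this function, \eqref{BY} equals $L_g(a)$. The kernel in the statement is therefore $F_{\psi,\gp^a}\in\Dom\delta^2$, and
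\[
\Lambda_\psi(a)=\frac12\int_D\psi\operatorname{sgn}(u-a)\,dW+\frac12L_{\psi C}(a)-\Delta_\psi(\gp^a(u)).
\]
The last two terms are continuous in $a$. For $a<a'$, the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:loc} give
\[
\E\Big(\int_D\psi\mathbf 1_{a<u<a'}\,dW\Big)^4\lesssim\E\Big(\int_a^{a'}L_{\psi^2}\Big)^2\lesssim(a'-a)^2 .
\]
By Kolmogorov's criterion, $\Lambda_\psi$ has a continuous version.

An affine function has zero kernel, and $\gp^a$ is affine on $[-|a|,|a|]$. By Theorem \ref{main}(b), applied for rational $a$, and by continuity, a.s.\ $\Lambda_\psi(a)=0$ whenever $|a|>\sup|u|$.

If $\gp$ is a difference of convex functions, then on $[-N,N]$ it differs by an affine function from $\int_{[-N,N]}\gp^a\,\gp''(da)$. This is a Bochner integral in $\cG$, so it commutes with the bounded linear maps of Corollary \ref{bounded}. The formula follows on $\{\sup|u|\le N\}$, and $N$ is arbitrary.
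\end{proof}

\section{Multiplicative noise}\label{sec:mult}

\subsection{Reduction and density estimates}

It suffices to prove Theorem \ref{mult} when
\begin{equation}\label{reduced}
I=\R,\quad b=0,\quad\sigma\text{ is Lipschitz},\quad0<\sigma_0\le\sigma\le\sigma_1<\infty,\quad\gp\in H^1(\R).
\end{equation}
To see this, let $J\subset I$ be a compact interval whose interior contains the range of $u_0$. Let $T_J$ be the first time at which $u$ reaches $\partial J$. By Girsanov's theorem, $\tilde\xi=\xi+\mathbf 1_{s<T_J}(b/\sigma)(u)$ is a white noise under an equivalent measure. Extend $\sigma|_J$ continuously by constants. By pathwise uniqueness, $u$ agrees up to $T_J$ with the solution of the resulting driftless equation driven by $\tilde\xi$.

Multiply $\gp$ by a smooth cut-off equal to $1$ near $J$. On $\{T_J>T\}$, the assertions for the reduced problem are then those for the original one. Convergence in probability is preserved by an equivalent change of measure, and $\bP(T_J>T)\to1$ as $J\uparrow I$.

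For the rest of this section we assume \eqref{reduced}. The solution then exists for all times, so we may enlarge $T$ when needed. Constants may depend on $\sigma$ and $u_0$.

For a deterministic $k\in L^2(D)$ vanishing after time $t$, put
\[
Y(k)=\int_Dk\,\sigma(u)\,dW,\qquad\cN_t(k)=\norm k_{L^2(D)}+\int_0^t(t-s)^{-1/2}\norm{k(s,\cdot)}_{L^2(\T)}\,ds .
\]
We say that a random variable has \emph{size $\lambda$ at time $t$} if it equals $\alpha+Y(k)$, with $\alpha\in\R$ and $|\alpha|+\cN_t(k)\le\lambda$. Its $L^q(\Omega)$ norm is then $O(\lambda)$ for each $q<\infty$.

\begin{lemma}\label{size}
Let $r\ge0$, $\tau>0$ and $t=r+\tau\le T$. At time $t$, the variable $\partial_\tau u_r^\tau(x)$ has size $O(\tau^{-3/4})$, and $u_r(y)-u_r^\tau(x)$ has size $O((\tau+|x-y|^2)^{1/4})$.
\end{lemma}

\begin{proof}
The mild form of the equation gives
\begin{equation}\label{mild}
u_r^\tau(x)=P_t*u_0(x)+\int_0^r\int_\T P_{t-s}(x-y)\,\sigma(u_s(y))\,dW_{s,y}.
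\end{equation}
The deterministic parts of the two variables satisfy the bounds because $u_0\in C^{1/2}$. Both kernels vanish for $s\ge r$. For the first one, $\norm{k(s,\cdot)}_{L^2}\lesssim(t-s)^{-5/4}$, whence $\cN_t(k)\lesssim\tau^{-3/4}$.

For the second one, let $d^2=\tau+|x-y|^2$. By \eqref{heat},
\[
\norm{P_{r-s}(y-\cdot)-P_{t-s}(x-\cdot)}_{L^2}\lesssim\min\{(r-s)^{-1/4},\,d\,(r-s)^{-3/4}\}.
\]
Using $t-s\ge r-s$ and splitting the integrals at $r-s=d^2$, we get $\cN_t(k)\lesssim d^{1/2}$.
\end{proof}

We will combine the second bound with the following consequence of \eqref{heat}:
\begin{equation}\label{moment}
\int_\T P_\tau(y)\,|\partial_\tau^iP_\tau(y)|\,(\tau+|y|^2)^{1/4}\,dy\lesssim\tau^{-1/4-i},\qquad i=0,1 .
\end{equation}

We need to estimate these variables multiplied by a function of $u_r^\tau(x)$ that is controlled only in $L^2(\R)$. H\"older's inequality would lose the endpoint $H^1$, so we prove a weighted density bound instead. As in the parametrix method, we freeze the coefficient at the target point.

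\begin{lemma}\label{density}
Fix $q\ge0$. Let $0<t\le T$ and $0\le r\le t$, and let $w>0$ satisfy $w\ge\sigma_0^2v(t-r)$. If $\cN_t(k)\le1$, then for all $x\in\T$ and $a\in\R$,
\[
\E\big[\gamma_w(u_r^{t-r}(x)-a)\,(1+|Y(k)|)^q\big]\lesssim t^{-1/4}.
\]
\end{lemma}

\begin{proof}
For $|\theta|\le1$ define a probability measure by
\[
\frac{d\bQ}{d\bP}=\exp\Big(\theta Y(k)-\frac{\theta^2}2\int_Dk^2\sigma^2(u)\,dz\Big).
\]
The last integral is at most $\sigma_1^2$. So the density is bounded in $L^2(\bP)$, and it is at least a constant times $e^{\theta Y(k)}$. Put $m_s=u_s^{t-s}(x)$. It suffices to prove $\E_\bQ\gamma_w(m_r-a)\lesssim t^{-1/4}$ for $\theta=\pm\theta_0$, with a fixed $\theta_0>0$.

By \eqref{mild}, $m$ is a $\bP$-martingale with $d\langle m\rangle_s=(\sigma^2(m_s)+\beta_s)C(t-s)\,ds$, where
\[
\beta_s=\frac1{C(t-s)}\int_\T P_{t-s}(x-y)^2\big(\sigma^2(u_s(y))-\sigma^2(m_s)\big)\,dy .
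\]
Lemma \ref{size} and \eqref{moment} give $\norm{\beta_s}_{L^2(\bQ)}\lesssim\norm{\beta_s}_{L^4(\bP)}\lesssim(t-s)^{1/4}$. Under $\bQ$, the process $m$ has a drift $\mu_s\,ds$ with
\[
|\mu_s|\lesssim|\theta|\,(t-s)^{-1/4}\norm{k(s,\cdot)}_{L^2}.
\]

Fix $\gep>0$. Let $\Theta<\infty$ be the supremum of $\E_\bQ\gamma_w(m_r-a)$ over $r\le t$, $a\in\R$ and $w\ge\max\{\gep,\sigma_0^2v(t-r)\}$. For such $r,a,w$ and for $s\le r$, put
\[
w_s=w+\sigma^2(a)\big(v(t-s)-v(t-r)\big)\ge\max\{\gep,\sigma_0^2v(t-s)\}.
\]
It\^o's formula for $\gamma_{w_s}(m_s-a)$ yields
\begin{equation}\label{param}
\begin{split}
\E_\bQ\gamma_w(m_r-a)={}&\gamma_{w_0}(m_0-a)+\E_\bQ\int_0^r\gamma_{w_s}'(m_s-a)\,\mu_s\,ds\\
&+\frac12\E_\bQ\int_0^r\gamma_{w_s}''(m_s-a)\big(\sigma^2(m_s)-\sigma^2(a)+\beta_s\big)C(t-s)\,ds .
\end{split}
\end{equation}
We use $w_s\gtrsim(t-s)^{1/2}$ and the elementary bound
\[
|\gamma_w'(a)|+(w^{1/2}+|a|)\,|\gamma_w''(a)|\lesssim w^{-1/2}\gamma_{2w}(a).
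\]
The first term in \eqref{param} is $O(t^{-1/4})$, and the second is $O(|\theta|\,\Theta\,\cN_t(k))$.

For the third, $\gamma_{2w_s}\lesssim w_s^{-1/2}$ implies $\norm{\gamma_{2w_s}(m_s-a)}_{L^2(\bQ)}\lesssim w_s^{-1/4}\Theta^{1/2}$. By Cauchy--Schwarz, the expectation of its integrand is at most a constant times
\[
w_s^{-3/4}\,\Theta^{1/2}\big(1+w_s^{-1/2}\norm{\beta_s}_{L^2(\bQ)}\big)C(t-s)\lesssim(t-s)^{-7/8}\,\Theta^{1/2}.
\]
Thus $\Theta\le K(t^{-1/4}+|\theta|\Theta+\Theta^{1/2})$, where $K\ge1$ does not depend on $\gep,\theta,t,x,k$. With $\theta_0=1/(2K)$ we obtain $\Theta\lesssim t^{-1/4}$, uniformly in $\gep$.
\end{proof}

Taking $r=t$, $k=0$ and $w\to0$ shows that $u_t(x)$ has a density bounded by $O(t^{-1/4})$. In particular,
\begin{equation}\label{dens0}
\norm{g(u_t(x))}_{L^2(\Omega)}\lesssim t^{-1/8}\norm g_{L^2}.
\end{equation}
For $g\in H^1(\R)$ and $\tau>0$, put $|g|_\tau=\norm g_{L^2}+\tau^{1/4}\norm{g'}_{L^2}$. With $w=\sigma_0^2v(\tau)\asymp\tau^{1/2}$, Sobolev's inequality on an interval of length $\sqrt w$ gives $g^2\lesssim\gamma_w*(g^2+w\,g'^2)$. Hence $\norm g_\infty\lesssim\tau^{-1/8}|g|_\tau$. Moreover, if $Z_1,Z_2$ have sizes $\lambda_1,\lambda_2$ at time $r+\tau$, then Lemma \ref{density} with $q=4$ gives
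\begin{equation}\label{dens1}
\norm{g(u_r^\tau(x))\,Z_1Z_2}_{L^2(\Omega)}\lesssim(r+\tau)^{-1/8}\,|g|_\tau\,\lambda_1\lambda_2 .
\end{equation}
Here $Z_i=\lambda_i=1$ is allowed.

\subsection{The quadratic variation estimate}

\begin{proposition}\label{energy}
Assume \eqref{reduced}. Let $X_t=\langle\gp(u_t),l\rangle$ and $R_t=X_t-\int_0^t\int_\T l\,(\gp'\sigma)(u)\,dW$. Then
\[
\sup_h\E[R]_h\lesssim\norm{\gp'}_{L^2}^2,\qquad\lim_{h\to0}\E[R]_h=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: regularisation of $\gp$.} Put $\nu=\norm{\gp'}_{L^2}$. The operator $\cA g=\frac12\sigma^2g''$, with domain $H^2(\R)$, is self-adjoint and non-positive on $L^2(\sigma^{-2}da)$. Its quadratic form is $\frac12\norm{g'}_{L^2}^2$. Set
\[
\Phi_\tau=e^{v(\tau)\cA}\gp,\qquad\Psi_\tau=\cA\Phi_\tau .
\]
Then $\partial_\tau\Phi_\tau=C(\tau)\Psi_\tau$ and $\Phi_\tau''=2\sigma^{-2}\Psi_\tau$. As $\sigma^{-2}$ is bounded and Lipschitz, $\tau\mapsto\Phi_\tau$ is smooth from $(0,T]$ to $H^3\subset C_b^2$. It is continuous at $0$ in $H^1\subset C_b$.

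The spectral theorem gives $\norm{(-\cA)^{(1+j)/2}\Phi_\tau}_{L^2}\lesssim\tau^{-j/4}\nu$ for $0\le j\le4$. Hence
\begin{equation}\label{spectral}
|\Phi_\tau'|_\tau+\tau^{1/4}|\Psi_\tau|_\tau+\tau^{1/2}|\Psi_\tau'|_\tau+\tau^{3/4}|\cA\Psi_\tau|_\tau\lesssim\nu .
\end{equation}

\emph{Step 2: two kernels.} For $r\ge0$ and $\tau>0$ define
\begin{align*}
M(r,\tau)&=P_\tau*\big(l\,\Phi_\tau'(u_r^\tau)\big),\qquad M(r,0)=l\,\gp'(u_r),\\
V(r,\tau)&=\int_\T l(x)\,\Psi_\tau(u_r^\tau(x))\,B(r,\tau,x)\,dx,\\
B(r,\tau,x)&=\int_\T P_\tau(x-y)^2\Big(\frac{\sigma^2(u_r(y))}{\sigma^2(u_r^\tau(x))}-1\Big)dy .
\end{align*}
Norms of $M$ are taken in $L^2(\Omega\times\T)$, and norms of $V$ in $L^2(\Omega)$. We claim that
\begin{equation}\label{MV}
\norm M+\tau\norm{\partial_\tau M}+\tau^{1/2}\norm V+\tau^{3/2}\norm{\partial_\tau V}\lesssim(r+\tau)^{-1/8}\nu .
\end{equation}
All four bounds follow from Minkowski's inequality, \eqref{dens1}, \eqref{spectral} and Lemma \ref{size}. We list the terms and their powers of $\tau$, omitting the common factor $(r+\tau)^{-1/8}\nu$.

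The bound for $M$ is immediate. For $\partial_\tau M$, we have $\norm{\partial_\tau P_\tau}_{L^1}\lesssim\tau^{-1}$ and
\[
\partial_\tau[\Phi_\tau'(u_r^\tau)]=C(\tau)\Psi_\tau'(u_r^\tau)+2(\sigma^{-2}\Psi_\tau)(u_r^\tau)\,\partial_\tau u_r^\tau .
\]
These two terms contribute $\tau^{-1/2-1/2}$ and $\tau^{-1/4-3/4}$.

The function $B$ is locally Lipschitz in $\tau>0$. With $Z_y=u_r(y)-u_r^\tau(x)$, it satisfies
\begin{gather*}
|B|\lesssim\int_\T P_\tau(x-y)^2\,|Z_y|\,dy,\\
|\partial_\tau B|\lesssim\int_\T(P_\tau|\partial_\tau P_\tau|)(x-y)\,|Z_y|\,dy+C(\tau)\,|\partial_\tau u_r^\tau(x)| .
\end{gather*}
By \eqref{moment}, the factors $B$ and $\partial_\tau B$ contribute $\tau^{-1/4}$ and $\tau^{-5/4}$. So $V$ is of order $\tau^{-1/4-1/4}$. Finally,
\[
\partial_\tau[\Psi_\tau(u_r^\tau)B]=C(\tau)(\cA\Psi_\tau)(u_r^\tau)\,B+\Psi_\tau'(u_r^\tau)\,\partial_\tau u_r^\tau\,B+\Psi_\tau(u_r^\tau)\,\partial_\tau B .
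\]
These terms contribute $\tau^{-1/2-3/4-1/4}$, $\tau^{-1/2-3/4-1/4}$ and $\tau^{-1/4-5/4}$. This proves \eqref{MV}. By \eqref{dens0}, the bound for $M$ also holds at $\tau=0$.

\emph{Step 3: a representation of $X$.} As in the mild It\^o formula of \cite{DJR}, we use the martingale $r\mapsto u_r^{t-r}(x)$. Apply It\^o's formula to $\Phi_{t-r}(u_r^{t-r}(x))$ on $[0,t']$, where $t'<t$. The drift is $\Psi_{t-r}(u_r^{t-r}(x))B(r,t-r,x)$. Integrate against $l(x)\,dx$, use the stochastic Fubini theorem, and let $t'\uparrow t$, which \eqref{MV} permits. We obtain
\begin{equation}\label{rep}
X_t=X_t^0+\int_0^t\int_\T M(r,t-r)\,\sigma(u_r)\,dW+\int_0^tV(r,t-r)\,dr,
\end{equation}
where $X_t^0=\langle\Phi_t(P_t*u_0),l\rangle$. By \eqref{spectral},
\[
|\partial_tX_t^0|\lesssim C(t)\norm{\Psi_t}_\infty+t^{-3/4}\norm{\Phi_t'}_\infty\lesssim t^{-7/8}\nu .
\]
Consequently $[X^0]_h\lesssim\nu^2h^{-1}\int_0^\infty((t+h)^{1/8}-t^{1/8})^2dt\lesssim h^{1/4}\nu^2$.

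\emph{Step 4: increments.} Let $\tilde R=R-X^0$. Subtract \eqref{rep} at times $t+h$ and $t$, and split the integrals at $r=t$. The It\^o isometry and Minkowski's inequality give
\[
h^{-1}\,\E(\tilde R_{t+h}-\tilde R_t)^2\lesssim E_1+E_2+E_3^2+E_4^2,
\]
where
\begin{align*}
E_1&=\int_0^1\norm{M(t+h-ha,ha)-M(t+h-ha,0)}^2\,da,\\
E_2&=\int_0^{t/h}\norm{M(t-ha,ha+h)-M(t-ha,ha)}^2\,da,\\
E_3&=\int_0^1h^{1/2}\norm{V(t+h-ha,ha)}\,da,\\
E_4&=\int_0^{t/h}h^{1/2}\norm{V(t-ha,ha+h)-V(t-ha,ha)}\,da .
\end{align*}
Put $\nu_t=t^{-1/8}\nu$. By \eqref{MV}, the four integrands are bounded, up to constants, by
\begin{equation}\label{dom}
\nu_t^2,\qquad\nu_t^2\log^2(1+1/a),\qquad\nu_t\,a^{-1/2},\qquad\nu_t\big(a^{-1/2}-(a+1)^{-1/2}\big).
\end{equation}
The first and third are integrable on $(0,1)$, and the other two on $(0,\infty)$. Since $\int_0^T\nu_t^2\,dt\lesssim\nu^2$, the uniform bound follows.

Now suppose that $\gp\in C_c^\infty$. Then $\cA\gp\in H^1$, so $\Psi_\tau$ is bounded uniformly in $\tau$, and $\norm{V(r,\tau)}\le K_\gp\tau^{-1/4}$. Also $\Phi_\tau\to\gp$ in $H^2$, so $\Phi_\tau'\to\gp'$ uniformly. The uniform continuity of $u$ and bounded convergence give
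\[
\sup_r\norm{M(r,\tau)-M(r,0)}\to0\qquad\text{as }\tau\to0 .
\]
All four integrands therefore tend to $0$ for fixed $t$ and $a$. By \eqref{dom} and dominated convergence, $\E[R]_h\to0$.

Finally, $R$ is linear in $\gp$, $(\E[\,\cdot\,]_h)^{1/2}$ is a seminorm, and $C_c^\infty$ is dense in $H^1$. The uniform bound thus extends the convergence to all $\gp\in H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Assume \eqref{reduced}, and define $A$ by \eqref{mito}. Then $A+R$ has $C^1$ paths, so $A$ has zero quadratic variation by Proposition \ref{energy}.

It remains to prove that $A^\gep\to A$. As in \cite{Z06}, we apply It\^o's formula to the semimartingales $s\mapsto u_s^\gep(x)$ and integrate by parts in $x$. This gives
\begin{align*}
A_t^\gep={}&\langle\gp_\gep(u_0^\gep)-\gp_\gep(u_t^\gep),l\rangle+\int_0^t\langle\gp_\gep(u_s^\gep),l''\rangle\,ds\\
&+\int_0^t\int_\T P_\gep*\big(l\,\gp_\gep'(u_s^\gep)\big)\,\sigma(u_s)\,dW .
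\end{align*}
The first line converges a.s., uniformly in $t$, because $\gp_\gep\to\gp$ and $u^\gep\to u$ uniformly.

By Jensen's inequality, $(\gp_\gep')^2\lesssim\gamma_w*\gp'^2$ with $w=\sigma_0^2v(\gep)$. Lemma \ref{density} and \eqref{dens0} then give
\[
\norm{\gp_\gep'(u^\gep)-\gp'(u)}_{L^2(\Omega\times D)}\lesssim\norm{\gp'}_{L^2},\qquad0<\gep\le1 .
\]
The left-hand side tends to $0$ for $\gp\in C_c^\infty$, and hence, by density, for every $\gp\in H^1$. Convolution with $P_\gep$ is a contraction of $L^2(\T)$ converging strongly to the identity. So the stochastic integrands converge in $L^2(\Omega\times D)$ to $l\,(\gp'\sigma)(u)$, and Doob's inequality finishes the proof.
\end{proof}

\section{Optimality of the Sobolev condition}\label{sec:conv}

We return to \eqref{SHE}, and write $L$ for the local time with weight $1$. The idea is to recover the distribution $\gp'$ from the covariations of $X$ with the noise. These exist even when $X$ has infinite quadratic variation.

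\begin{lemma}\label{cov}
Let $\gp$ and $X$ be as in Theorem \ref{converse}, and let $g\in C_c^\infty(\R)$. Put $\zeta_t^h=\int_t^{t+h}\int_\T g(u_t(y))\,dW_{s,y}$. As $h\to0$, in probability,
\[
\frac1h\int_0^{T-h}(\zeta_t^h)^2\,dt\to\int_\R g^2L\,da,\qquad
\frac1h\int_0^{T-h}(X_{t+h}-X_t)\,\zeta_t^h\,dt\to-\int_\R\gp\,(gL)'\,da .
\]
\end{lemma}

\begin{proof}
On $\{\sup|u|\le N\}$ the statement involves only $\gp\mathbf 1_{[-N,N]}$. So we may assume that $\gp$ is bounded and compactly supported.

If $\Xi_t$ is $\cF_{t+h}$-measurable, then the variables $\Xi_t-\E[\Xi_t|\cF_t]$ are orthogonal at times more than $h$ apart. Hence
\begin{equation}\label{orth}
\E\Big(\frac1h\int_0^{T-h}\big(\Xi_t-\E[\Xi_t|\cF_t]\big)\,dt\Big)^2\le\frac2h\int_0^{T-h}\E\,\Xi_t^2\,dt .
\end{equation}
We have $\E(\zeta_t^h)^4\lesssim h^2$ and $\E[(\zeta_t^h)^2|\cF_t]=h\int_\T g(u_t)^2$. The choice $\Xi_t=(\zeta_t^h)^2$ therefore gives the first limit.

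Now take $\Xi_t=(X_{t+h}-X_t)\zeta_t^h$. The right-hand side of \eqref{orth} is at most a constant times $\int_0^{T-h}\norm{X_{t+h}-X_t}_{L^4(\Omega)}^2dt$. This tends to $0$ by continuity of translations, as $X$ is bounded and measurable. So we may replace $\Xi_t$ by its conditional expectation.

Given $\cF_t$, the pair $(u_{t+h}(x),\zeta_t^h)$ is Gaussian. Its first component has mean $u_t^h(x)$ and variance $v(h)$, and its second component is centred. Their covariance is $h\,\bar g_h(t,x)$, where
\[
\bar g_h(t,x)=\frac1h\int_0^h\big(P_\tau*g(u_t)\big)(x)\,d\tau .
\]
With $\Phi_h=\gamma_{v(h)}*\gp$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\frac1h\E[\Xi_t|\cF_t]=\int_\T\Phi_h'(u_t^h(x))\,\bar g_h(t,x)\,dx .
\end{equation}
Since $\gp\in L^2$, Plancherel's theorem and dominated convergence give
\begin{equation}\label{small}
h^{1/4}\norm{\Phi_h'}_{L^2}\to0 .
\end{equation}

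The Gaussian variable $u_t^h(x)$ has variance $v(t+h)-v(h)\ge t$. Hence $\norm{\Phi_h'(u_t^h(x))}_{L^2(\Omega)}\lesssim t^{-1/4}\norm{\Phi_h'}_{L^2}$. By Lemma \ref{size}, $\norm{\bar g_h(t,x)-g(u_t^h(x))}_{L^2(\Omega)}\lesssim h^{1/4}$. In view of \eqref{small}, the time integral of \eqref{ibp} equals $\cL_h(g\Phi_h')$ up to an error tending to $0$ in $L^1(\Omega)$, where
\[
\cL_h(f)=\int_0^{T-h}\int_\T f(u_t^h(x))\,dx\,dt .
\]

For $d=t-t'>0$, conditioning on $\cF_{t'}$ gives
\[
\E\big(u_t^h(x)-u_{t'}^h(x')\big)^2\ge v(d+h)-v(h)\ge d\,C(d+h)\gtrsim\min\{d^{1/2},d\,h^{-1/2}\}.
\]
It follows that $\E|\cL_h(e^{ik\cdot})|^2\lesssim(1+k^2)^{-2}+h^{1/2}(1+k^2)^{-1}$. By Fourier inversion and Cauchy--Schwarz,
\begin{equation}\label{occ}
\E|\cL_h(f)|\lesssim\norm f_{H^{-1}}+h^{1/4}\norm f_{L^2},\qquad f\in C_c^\infty(\R).
\end{equation}

For fixed $f\in C_c^\infty$, we have $\cL_h(f)\to\int fL$ boundedly. Moreover $g\Phi_h'\to g\gp'$ in $H^{-1}$. Apply \eqref{occ} to $g\Phi_h'-f$, and use \eqref{small} and $\E\norm L_{H^1}<\infty$. We obtain
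\[
\limsup_{h\to0}\E\Big|\cL_h(g\Phi_h')+\int_\R\gp\,(gL)'\,da\Big|\lesssim\norm{g\gp'-f}_{H^{-1}}.
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Changing $\gp$ on a null set changes $X$ only on a $dt\otimes\bP$-null set. So (i) implies (ii), by Theorem \ref{mult} with $l=1$. Since $[\,\cdot\,]_h^{1/2}$ is a seminorm, (ii) implies (iii).

Assume (iii). Choose a countable family of functions $g\in C_c^\infty$ that is dense in $H^1(\R)$. After passing to a subsequence of $(h_n)$, the limits in Lemma \ref{cov} hold a.s.\ for all these $g$. Let $S=\liminf_n[X]_{h_n}$. Then $S<\infty$ a.s., because $\bP(S>K)\le\liminf_n\bP([X]_{h_n}>K)$.

The Cauchy--Schwarz inequality in $t$ and Lemma \ref{cov} give, on an event of probability one,
\begin{equation}\label{dual}
\Big|\int_\R\gp\,(gL)'\,da\Big|^2\le S\int_\R g^2L\,da
\end{equation}
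for all $g$ in the family. As $L\in H^1$ has compact support, both sides are continuous in $g\in H^1$. So \eqref{dual} holds on the same event for every $g\in H^1$.

Fix $a_0\in\R$. We have $\E L(a)=\int_0^T\gamma_{v(s)}(a)\,ds$ for almost every $a$, and hence for every $a$ by continuity. Thus $L(a_0)>0$ with positive probability. Choose a sample point at which $L(a_0)>0$, $S<\infty$ and \eqref{dual} holds.

There is an open interval $J\ni a_0$ on which $L\ge c>0$. For $\chi\in C_c^\infty(J)$, the function $g=\chi/L$ belongs to $H^1$, and \eqref{dual} gives
\[
\Big|\int_\R\gp\,\chi'\,da\Big|^2\le\frac Sc\,\norm\chi_{L^2}^2 .
\]
Hence $\gp'\in L^2(J)$. Since $a_0$ was arbitrary, (i) follows.
\end{proof}

\end{document}
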